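\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\CC{\mathbb{C}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\cH{\mathcal{H}}
\newcommand\cK{\mathcal{K}}
\newcommand\cM{\mathcal{M}}
\newcommand\cP{\mathcal{P}}
\newcommand\cR{\mathcal{R}}
\newcommand\al\alpha
\newcommand\be\beta
\newcommand\ga\gamma
\newcommand\de\delta
\newcommand\ep\varepsilon
\newcommand\la\lambda
\newcommand\om\omega
\newcommand\td\tilde
\newcommand\wt\widetilde
\newcommand\wh\widehat
\newcommand\lan\langle
\newcommand\ran\rangle
\DeclareMathOperator\nneg{neg}

\begin{document}
\title{The non-symmetric $q$-Askey scheme in every rank:\\
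degenerate DAHA, duality and orthogonality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The non-symmetric Koornwinder polynomials are Laurent polynomials in $n$
variables on which the double affine Hecke algebra (DAHA) of type
$(C_n^\vee,C_n)$ acts. Both the polynomials and the algebra have a duality.
For $n=1$, Koornwinder and Mazzocco carried this duality from the Askey-Wilson
level to four lower families of the $q$-Askey scheme. In this paper we treat
the entire scheme, for all $n$. We construct one flat family of algebras,
depending polynomially on nine parameters besides $q$ and $t$, with a PBW basis
and a basic representation. We prove existence, duality and biorthogonality of
the corresponding non-symmetric polynomials, with product formulas for their
special values and norms. Every limit of the rescaled Askey-Wilson operator with
non-trivial spectrum comes from a curve in this family, whatever the order of
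the four parameters.
\end{abstract}

\section{Introduction}
All families in the $q$-Askey scheme \cite[Ch.~14]{KLS} are special cases or
limits of the Askey-Wilson (briefly AW) polynomials \cite{AW}. In $n$ variables
the role of the AW polynomials is taken by the Koornwinder polynomials
\cite{K92}. Building on work of Cherednik \cite{Ch} and Noumi \cite{N}, Sahi
\cite{Sa} obtained these by symmetrizing \emph{non-symmetric} Koornwinder
polynomials, which form a basis of the basic representation of the
\emph{double affine Hecke algebra} (DAHA) of type $(C_n^\vee,C_n)$. He also
proved the \emph{duality} which exchanges variable and degree. Norms and special
values were computed by Stokman \cite{St}.

For the symmetric polynomials the descent through the scheme is understood in
every rank. Stokman and Koornwinder \cite{SK} took the limits to big and little
$q$-Jacobi, and van de Bult and Rains \cite{BR} obtained a multivariable version
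of each family.

Less is known in the non-symmetric case. For $n=1$, Mazzocco \cite{M,M3}
introduced degenerate DAHA's and non-symmetric polynomials for limits in which
AW parameters tend to zero. Koornwinder and Bouzeffour \cite{KB} reached little
$q$-Jacobi by means of vector-valued polynomials. Koornwinder and Mazzocco
\cite{KM} then established, for algebras and for polynomials, the dualities
between continuous dual $q$-Hahn and big $q$-Jacobi and between
Al-Salam-Chihara and little $q$-Jacobi. In \cite[\S8]{KM} they asked for a
complete non-symmetric scheme with its algebras, and for its analogue in higher
rank. They singled out three questions: when vector-valued polynomials are
needed, whether orthogonality survives the limits, and what happens if the
parameters are permuted before the limit is taken.

This paper carries out that programme for the $q$-Askey scheme, for every
$n\ge1$. To each point $p$ of a parameter space we attach an algebra $\cH(p)$
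and a module $\cP_+(p)$, with the following properties.
\begin{itemize}
\item The algebras $\cH(p)$ form a flat family with an explicit PBW basis, and
its general member is Sahi's DAHA (Theorem \ref{th:pbw}).
\item Duality becomes a permutation $p\mapsto\td p$ of coordinates, and it gives
an anti-isomorphism $\cH(p)\to\cH(\td p)$ (Theorem \ref{th:dual}).
\item Under a non-resonance condition, the non-symmetric Koornwinder polynomials
specialize to a basis of $\cP_+(p)$ consisting of joint eigenfunctions. They
satisfy a duality and biorthogonality relations with explicit constants
(Theorems \ref{th:E}, \ref{th:Edual}, \ref{th:orth}).
\item Every limit of the rescaled AW operator with non-trivial spectrum, with
the parameters in any order, is obtained along a curve in the parameter space
(Theorem \ref{th:all}).
\end{itemize}
The three questions of \cite{KM} are answered in Section \ref{se:scheme}.

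The obstacle is that in some limits the operators $Y_j$ converge while their
Hecke algebra factors diverge. We therefore work with $2^n$ lattices of rescaled
Laurent polynomials, one for each sequence of $n$ signs. The rescaled Hecke
generators map one lattice into another, and the degenerate DAHA is spanned by
the products which return to the initial lattice.

Section \ref{se:generic} collects the known results that we use. Sections
\ref{se:deg} and \ref{se:dual} deal with the algebras and their duality,
Section \ref{se:pol} with the polynomials, and Section \ref{se:scheme} with the
families of the scheme. Section \ref{se:last} discusses related work and what is
left open.

\paragraph{Notation}
Two operators whose product is a scalar are distinguished by a prime. A tilde
refers to dual parameters. For $\mu\in\ZZ^n$, $\nneg\mu$ is the number of
negative entries, and $\mu^+$ is the decreasing rearrangement of the $|\mu_j|$.

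\section{The DAHA and the non-symmetric Koornwinder polynomials}
\label{se:generic}
Everything in this section is taken from \cite{Sa} and \cite[\S\S3,4]{St}; see
also \cite{NS} for $n=1$. The parameters $q,t,a,b,c,d$ are algebraically
independent over $\CC$ and lie in an algebraically closed field.

\subsection{Definitions and eigenvalue equations}
Let $W$ be the affine Weyl group with generators $s_0,\ldots,s_n$, and let
$W_0=\lan s_1,\ldots,s_n\ran$. On functions of $z=(z_1,\ldots,z_n)$, $s_0$ acts
by $z_1\to q/z_1$ and $s_n$ by $z_n\to1/z_n$. On $\mu\in\ZZ^n$, $s_0$ acts by
$\mu_1\to-1-\mu_1$ and $s_n$ by $\mu_n\to-\mu_n$. In both cases the other $s_i$
exchange the entries $i$ and $i+1$. The DAHA is generated by the $z_j^{\pm1}$
and the operators
\begin{gather*}
\wh T_0=-\frac{cd}q+\frac{(z_1-c)(z_1-d)}{z_1^2-q}(s_0-1),\qquad
\wh T_n=-ab+\frac{(1-az_n)(1-bz_n)}{1-z_n^2}(s_n-1),\\
T_i=t^{1/2}+t^{-1/2}\,\frac{z_{i+1}-tz_i}{z_{i+1}-z_i}(s_i-1)\qquad(0<i<n).
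\end{gather*}
These operators satisfy the braid relations of $W$, and
\begin{gather*}
(\wh T_0+cd/q)(\wh T_0+1)=0,\qquad(\wh T_n+ab)(\wh T_n+1)=0,\\
T_i-T_i^{-1}=t^{1/2}-t^{-1/2},\qquad T_iz_iT_i=z_{i+1}.
\end{gather*}
The operators
\[
\wh Y_j=T_j\cdots T_{n-1}\wh T_nT_{n-1}\cdots T_1\wh T_0
T_1^{-1}\cdots T_{j-1}^{-1}\qquad(1\le j\le n)
\]
commute with each other, and $\wh Y_j$ commutes with the Hecke generators of
index greater than $j$. The sum $\sum_j(\wh Y_j+q^{-1}abcd\,\wh Y_j^{-1})$
commutes with all Hecke generators.

Write $\nu\le\mu$ if all partial sums of $\mu-\nu$ are non-negative. Write
$\nu\preceq\mu$ if $\nu^+<\mu^+$, or if $\nu^+=\mu^+$ and $\nu\le\mu$. Given
$\mu$, order the indices $j$ by decreasing $|\mu_j|$. In case of a tie, take
first those with $\mu_j\ge0$ from left to right, and then the others from right
to left. Let $k_j(\mu)$ be the number of indices which come after $j$, and put
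\[
\tau_j(\mu):=q^{|\mu_j|}t^{k_j(\mu)}.
\]
By \cite[Proposition 4.5]{St}, $\wh Y_jz^\mu$ is a combination of the $z^\nu$
with $\nu\preceq\mu$. The coefficient of $z^\mu$ is $q^{-1}abcd\,\tau_j(\mu)$ if
$\mu_j\ge0$ and $\tau_j(\mu)^{-1}$ if $\mu_j<0$. The joint eigenfunction with
leading term $z^\mu$ is the \emph{non-symmetric Koornwinder polynomial} of
degree $\mu$. For $\mu=\mu^+$, the monic symmetric Koornwinder polynomial is a
combination of the non-symmetric ones with degree in $W_0\mu$
\cite[Corollary 6.5]{Sa}. The Laurent polynomials form an irreducible module
\cite[Corollary 6.3]{Sa}.

\subsection{Duality}
Let $\td a^2=abcd/q$, $\td a\td b=ab$, $\td a\td c=ac$, $\td a\td d=ad$. By
\cite[\S7]{Sa} there is an anti-isomorphism $\Phi$ onto the DAHA with dual
parameters. It sends $T_1,\ldots,T_{n-1},\wh T_n$ to the generators of the same
name, and
\begin{equation}\label{eq:Phi0}
\Phi(\wh Y_j)=\td a\,\td z_j^{-1},\qquad
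\Phi(az_j^{-1})=\wt{\wh Y}_j.
\end{equation}
For each element $G$ of the DAHA we have \cite[Theorem 7.3]{Sa}
\begin{equation}\label{eq:Sahi}
(G\cdot1)\big|_{z_j=a^{-1}t^{j-n}}
=(\Phi(G)\cdot1)\big|_{\td z_j=\td a^{-1}t^{j-n}}.
\end{equation}

\section{Degenerations of the DAHA}\label{se:deg}
\subsection{Homogeneous parameters}
Consider the ring
\[
\cR:=\CC[q^{\pm1},t^{\pm1/2},u_1,u_2,v_1,v_2,\eta_1,\eta_2,\al,\ga,\xi],
\]
with field of fractions $\cK$. A \emph{point} $p$ is a choice of complex values
for these variables, with $q,t\ne0$. For an $\cR$-module $V$, $V(p)$ denotes its
specialization at $p$. An element of $\cK$ is \emph{regular} at $p$ if it can be
written with a denominator which does not vanish at $p$. Define $\la,a,b,c,d$ in
the algebraic closure of $\cK$ by
\begin{equation}\label{eq:dict}
\begin{gathered}
\la^2=\om:=u_1u_2\xi,\qquad
ab=\frac{u_1v_1}{u_2v_2},\qquad cd=q\,\frac{u_2\eta_1}{u_1\eta_2},\\
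\la(a+b)=\frac{u_1\al}{v_2},\qquad \la(c+d)=\frac{u_2\ga}{\eta_2}.
\end{gathered}
\end{equation}
Then $q,t,a,b,c,d$ are algebraically independent, so Section \ref{se:generic}
applies. Put
\[
A:=v_1\eta_1,\quad B:=v_2\eta_2,\qquad
x_j:=\la z_j,\quad x_j':=\la z_j^{-1},\quad
y_j:=x_j/u_2,\quad y_j':=x_j'/u_1.
\]
Thus $abcd=qA/B$, $x_jx_j'=\om$ and $y_jy_j'=\xi$. Next put
\[
T_0:=\frac{u_1\eta_2}{u_2}\,\wh T_0,\qquad
T_n:=\frac{u_2v_2}{u_1}\,\wh T_n,\qquad T_i':=d_iT_i^{-1}\quad(0\le i\le n),
\]
where $d_0=\eta_1\eta_2$, $d_n=v_1v_2$ and $d_i=1$ otherwise. Substitution of
\eqref{eq:dict} gives
\begin{equation}\label{eq:T}
\begin{aligned}
T_n&=-v_1+u_2Q_n\partial_n,&T_n'&=-v_2-u_1Q_n\partial_n,&
Q_n&:=v_1y_n-\al+v_2y_n',\\
T_0&=-\eta_1-u_1Q_0\partial_0,&T_0'&=-\eta_2+u_2Q_0\partial_0,&
Q_0&:=\eta_2y_1-\ga+q\eta_1y_1',
\end{aligned}
\end{equation}
with $\partial_n:=(x_n-x_n')^{-1}(1-s_n)$ and
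$\partial_0:=(x_1-qx_1')^{-1}(1-s_0)$. All these operators act on
$\cK[y_1^{\pm1},\ldots,y_n^{\pm1}]$.

This ring has an involution $\iota$, the \emph{mirror symmetry}, which fixes
$\al,\xi$ and acts by
\[
y_j\leftrightarrow y_j',\quad u_1\leftrightarrow u_2,\quad
v_1\leftrightarrow v_2,\quad\eta_1\leftrightarrow\eta_2,\quad
q\to q^{-1},\quad t^{1/2}\to t^{-1/2},\quad\ga\to\ga/q.
\]
In \eqref{eq:dict} it amounts to inverting $a,b,c,d,q$. From the explicit
formulas, $\iota T_i\iota=T_i'$ for $0\le i\le n$.

\subsection{Lattices and paths}
In one variable, let $L_+$ and $L_-=\iota L_+$ be the free $\cR$-modules with
bases
\[
L_+:\quad e_m:=x^m,\quad e_{-m-1}:=y'x'^{\,m};\qquad\qquad
L_-:\quad x'^{\,m},\quad yx^m\qquad(m\ge0).
\]
A \emph{colouring} is a sequence $\ep\in\{+,-\}^n$. Put
$\cP_\ep:=L_{\ep_1}\otimes\cdots\otimes L_{\ep_n}$, the $j$th factor being in
the $j$th variable. We write $+$ and $-$ for the two constant colourings. So
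$\cP_+$ has the basis $e_\mu:=e_{\mu_1}\otimes\cdots\otimes e_{\mu_n}$. The group
$W$ acts on colourings: $s_0$ flips $\ep_1$, $s_n$ flips $\ep_n$, and the other
$s_i$ exchange two neighbours.

\begin{definition}
The \emph{arrows} with source $\ep$ are the following operators.
\begin{itemize}
\item[(a)] Multiplication by $u_1$ or $y_j$ if $\ep_j=+$, and by $u_2$ or $y_j'$
if $\ep_j=-$. The target is $\ep$ with $\ep_j$ flipped.
\item[(b)] $T_0$ if $\ep_1=+$, and $T_0'$ if $\ep_1=-$; $T_n'$ if $\ep_n=+$, and
$T_n$ if $\ep_n=-$; for $0<i<n$, $T_i$ if $(\ep_i,\ep_{i+1})\ne(+,-)$, and
$T_i'$ if $(\ep_i,\ep_{i+1})\ne(-,+)$. The target of $T_i$ or $T_i'$ is
$s_i\ep$.
\end{itemize}
A \emph{path} is a product of composable arrows.
\end{definition}

\begin{lemma}\label{le:arrow}
A path from $\ep$ to $\ep'$ maps $\cP_\ep$ into $\cP_{\ep'}$.
\end{lemma}
\begin{proof}
By mirror symmetry it suffices to treat the arrows $u_1$, $y_j$, $T_n$, $T_0'$
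and $T_i$ ($0<i<n$). For the first two, use $u_1y'=x'$, $u_2y=x$ and $yy'=\xi$.
It follows that $L_\pm$ are $\cR[x,x']$-modules. For $m>0$ we have
\[
\partial_nx^m=-\partial_nx'^{\,m}=x^{m-1}+x'\partial_nx^{m-1}\in\cR[x,x'].
\]
Since $u_2Q_n\in L_+$, this gives $T_nx'^{\,m}\in L_+$ for $m\ge0$. Also
\[
T_n(yx^{m-1})=u_1v_1\xi\,\partial_nx^{m-1}+(v_2y'-\al)\,\partial_nx^m\in L_+ .
\]
The arrow $T_0'$ arises from $T_n$ when $(v_1,v_2,\al,\xi,y')$ is replaced by
$(\eta_2,\eta_1,\ga,q\xi,qy')$, and this does not change $L_\pm$.

Now let $0<i<n$. By direct calculation, $T_i(y_i^my_{i+1}^k)$ is a
$\ZZ[t^{\pm1/2}]$-combination of the monomials $y_i^ly_{i+1}^{m+k-l}$ with
\begin{equation}\label{eq:seg}
m\le l\le k\quad(\text{if }m\le k),\qquad k\le l<m\quad(\text{if }m>k).
\end{equation}
For $m\le k$ the term $l=k$ has coefficient $t^{1/2}$. Write the basis of $L_\pm$
as $g_\pm(m)y^m$ ($m\in\ZZ$), and put $r_\pm(m):=g_\pm(m+1)/g_\pm(m)$. Then
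\[
\ldots,\ r_-(-1),\ r_+(-1),\ r_-(0),\ r_+(0),\ \ldots
\quad=\quad\ldots,\ (u_1\xi)^{-1},\ \xi^{-1},\ 1,\ u_2,\ \ldots,
\]
where the sequence stays constant beyond both ends shown. So each term divided by
an earlier term lies in $\cR$. Let $(\sigma,\de)=(\ep_i,\ep_{i+1})\ne(+,-)$. We
have to show that $g_\sigma(m)g_\de(k)/\big(g_\de(l)g_\sigma(m+k-l)\big)\in\cR$.
In the two cases of \eqref{eq:seg} this quotient equals
\[
\prod_{j=0}^{k-l-1}\frac{r_\de(l+j)}{r_\sigma(m+j)}\,,\qquad\text{respectively}
\qquad\prod_{j=0}^{l-k-1}\frac{r_\sigma(m+k-l+j)}{r_\de(k+j)}\,.
\]
In no factor does the numerator come earlier in the sequence than the
denominator.
\end{proof}

Let $\cM(\ep,\ep')$ consist of all Laurent polynomials $f$ over $\cK$ with
$f\cP_\ep\subset\cP_{\ep'}$. This $\cR$-module is free. A basis is given by the
products $f_1\cdots f_n$, where $f_j$ is a monomial in the $j$th variable taken
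from the following list ($m\ge0$):
\begin{equation}\label{eq:M}
\begin{array}{c|ccc}
(\ep_j,\ep_j')&(+,+)\text{ or }(-,-)&(+,-)&(-,+)\\\hline
f_j&x^m,\ x'^{\,m+1}&yx^m,\ u_1x'^{\,m}&u_2x^m,\ y'x'^{\,m}.
\end{array}
\end{equation}
Indeed, the $\cP_\ep$ have monomial bases, so $\cM(\ep,\ep')$ is spanned by
monomials. Each column contains exactly one multiple of each power of $y$. That
multiple is a path, and it sends some basis element of $L_{\ep_j}$ exactly to a
basis element of $L_{\ep_j'}$.

\subsection{The degenerate DAHA and its PBW basis}
\begin{definition}
Let $\cH$ be the $\cR$-span of the paths from $+$ to $+$. The algebra $\cH(p)$ is
the \emph{degenerate DAHA} at $p$, and $\cP_+(p)$ is its \emph{basic
representation}.
\end{definition}

To find a basis of $\cH$ we use the alcove walks of Ram \cite{R} and G\"ortz
\cite{G}. Let $W$ act on $\mathbb{R}^n$ by the linear part of its action on
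$\ZZ^n$, and let $\zeta$ be a signed permutation of $\rho:=(n,\ldots,1)$. Put
\[
a_0(\zeta):=-2\zeta_1,\qquad a_i(\zeta):=\zeta_i-\zeta_{i+1}\quad(0<i<n),\qquad
a_n(\zeta):=2\zeta_n.
\]
Let $T_i^\zeta$ be $T_i$ if $a_i(\zeta)<0$ and $T_i'$ otherwise. It is an arrow
with source $\operatorname{sgn}\zeta$. For a reduced word
$w=s_{i_r}\cdots s_{i_1}$ put
\[
T_w^\zeta:=T_{i_r}^{s_{i_{r-1}}\cdots s_{i_1}\zeta}\cdots
T_{i_2}^{s_{i_1}\zeta}\,T_{i_1}^\zeta.
\]
This does not depend on the reduced word; we recall the argument. It suffices to
consider the longest element $w$ of a finite dihedral parabolic subgroup $W'$.
Write $\zeta=v\zeta_-$, with $v\in W'$ and both simple roots of $W'$ negative on
$\zeta_-$. For $v'\in W'$, the operator $T_i^{v'\zeta_-}$ is unprimed exactly when
$s_iv'$ is longer than $v'$. So both reduced words give $T_{wv}T_v^{-1}$ (in the
usual braid group notation) times the product of the $d_i$ over the primed
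letters. In both words the primed letters correspond to the positive roots of
$W'$ which are positive on $\zeta$, and $d_i$ depends only on the orbit of the
root. So the two scalars agree.

As a consequence,
\begin{equation}\label{eq:walk}
T_i^{w\zeta}\,T_w^\zeta=T^\zeta_{s_iw}\quad\text{or}\quad d_i\,T^\zeta_{s_iw},
\end{equation}
according as $s_iw$ is longer or shorter than $w$.

\begin{theorem}\label{th:pbw}
We have
\[
\cH=\bigoplus_{w\in W}\cM(w+,+)\,T_w^\rho.
\]
In particular $\cH$ is a free $\cR$-module, with a basis given by \eqref{eq:M},
and after extension of scalars it becomes the DAHA of Section \ref{se:generic}.
\end{theorem}
\begin{proof}
Put $\cH_\ep:=\sum_w\cM(w+,\ep)T_w^\rho$. The sum is direct, because $T_w^\rho$ is
a nonzero rational function times $w$, plus terms with shorter elements of $W$.
Clearly $\cH_\ep$ is spanned by paths from $+$ to $\ep$, and $1\in\cH_+$. So it
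suffices to show that an arrow from $\ep$ to $\ep'$ maps $\cH_\ep$ into
$\cH_{\ep'}$ by left multiplication. For arrows of type (a) this is obvious.

Let $S\in\{T_i,T_i'\}$ be an arrow with source $\ep$. Put $\de:=w+$ and
$S_1:=T_i^{w\rho}$, and let $f\in\cM(\de,\ep)$. Let $\kappa$ be the coefficient of
$s_i$ in $S$ divided by that in $S_1$. Then $\kappa=1$, unless $i\in\{0,n\}$ and
$\de,\ep$ differ at the entry which $s_i$ flips. In that case \eqref{eq:T} gives
$\kappa=-u_2/u_1$ if this entry of $\de$ is $+$, and $\kappa=-u_1/u_2$ if it is
$-$. Up to powers of $q$, the reflections $s_0$ and $s_n$ permute the first column
of \eqref{eq:M}, and they send the second column to $u_1/u_2$ times the third.
Hence in all cases
\[
f_1:=\kappa\,s_i(f)\in\cM(s_i\de,s_i\ep).
\]
In the operator $f_2:=Sf-f_1S_1$ the terms with $s_i$ cancel, so it is
multiplication by a rational function. By Lemma \ref{le:arrow} it maps $\cP_\de$,
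which contains $1$, into $\cP_{s_i\ep}$. Hence $f_2\in\cM(\de,s_i\ep)$. By
\eqref{eq:walk} we conclude that
$SfT_w^\rho=f_1S_1T_w^\rho+f_2T_w^\rho\in\cH_{s_i\ep}$.

The last assertion holds because $\cH$ contains $x_j$, $x_j'$, $u_2T_0$,
$u_1T_n$ and $T_1,\ldots,T_{n-1}$.
\end{proof}

\begin{remark}\label{re:rel}
If $u_1=u_2=1$ at $p$, then $\cH(p)$ has generators $T_0,\ldots,T_n,x_j,x_j'$ and
the following defining relations. The $T_i$ satisfy the braid relations. The
$x_j,x_j'$ commute with each other, and with $T_i$ whenever $s_i$ fixes them.
With $T_0'=-T_0-\eta_1-\eta_2$, $T_n'=-T_n-v_1-v_2$ and
$T_i'=T_i-t^{1/2}+t^{-1/2}$ ($0<i<n$), we have $T_iT_i'=d_i$ for all $i$, and
\begin{gather*}
x_jx_j'=\xi,\qquad T_ix_iT_i=x_{i+1},\qquad T_ix_{i+1}'T_i=x_i'\qquad(0<i<n),\\
T_nx_n+x_n'T_n'=x_nT_n+T_n'x_n'=-\al,\qquad
qx_1'T_0+T_0'x_1=qT_0x_1'+x_1T_0'=-\ga.
\end{gather*}
These relations follow from the explicit formulas. They suffice to write any word
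in the basis of Theorem \ref{th:pbw}, so there are no others. Points with
$u_1u_2\ne0$ reduce to this case by rescaling $T_0$ and $T_n$.
\end{remark}

\section{Duality for the degenerate DAHA}\label{se:dual}
\subsection{Standard paths}
For $1\le j\le n$ put
\[
J_j:=T_j\cdots T_{n-1}T_nT_{n-1}\cdots T_j,\qquad
C_j:=T_{j-1}\cdots T_1T_0T_1'\cdots T_{j-1}',
\]
and $J_j':=v_1v_2J_j^{-1}$, $C_j':=\eta_1\eta_2C_j^{-1}$. The product
$J_j\cdots J_n$ represents the longest element of $\lan s_j,\ldots,s_n\ran$, so it
commutes with $T_j,\ldots,T_n$, and the $J_j$ commute with each other. Put
\[
Y_j:=J_jC_j=B\,\wh Y_j,\qquad Y_j':=C_j'J_j'=AB\,Y_j^{-1}.
\]
As written, $Y_1$ and $Y_1'$ are paths from $+$ to $+$. Since
$Y_{j+1}=T_j'Y_jT_j'$, all $Y_j,Y_j'$ lie in $\cH$.

Let $[j]$ be the colouring with $j$ plus signs followed by $n-j$ minus signs. We
call the following paths \emph{standard}:
\begin{itemize}
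\item $u_1,\ y_j,\ J_j',\ C_j$, from $[j]$ to $[j-1]$;
\item their respective \emph{partners} $u_2,\ y_j',\ J_j,\ C_j'$, from $[j-1]$ to
$[j]$;
\item $T_i^{\pm1}$ with $0<i<n$, $i\ne j$, from $[j]$ to $[j]$.
\end{itemize}

\begin{lemma}\label{le:std}
$\cH$ is spanned by the products of composable standard paths which go from $[n]$
to $[n]$.
\end{lemma}
\begin{proof}
Call a path in the $T_i^{\pm1}$ ($0<i<n$) a \emph{shuffle}. The inverse of a
shuffle is a shuffle. By \eqref{eq:walk} and the quadratic relation, a shuffle
from $[j]$ to $[j]$ is a combination of $T_w^\zeta$ with
$\operatorname{sgn}\zeta=[j]$ and $w\in S_j\times S_{n-j}$. Such $T_w^\zeta$ are
products of standard paths. So it suffices to write each arrow which lowers the
number of plus signs from $j$ to $j-1$ as $\sigma_1g\sigma_2$, with shuffles
$\sigma_1,\sigma_2$ and $g\in\{u_1,y_j,J_j',C_j\}$. The arrows which raise this
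number then follow by inversion.

For the arrow $T_0$, sort the entries $2,\ldots,n$ of the source by a shuffle which
commutes with $T_0$. Then use $T_0=(T_1'\cdots T_{j-1}')\,C_j\,(T_{j-1}\cdots T_1)$.
For $T_n'$, sort the entries $1,\ldots,n-1$ in the same way and use
$T_n'=(T_{n-1}\cdots T_j)\,J_j'\,(T_j\cdots T_{n-1})$. The factors in parentheses
are shuffles.

For an arrow of type (a), an exchange of two neighbouring entries which are not
flipped commutes with the arrow. The flipped entry can be moved past a neighbour of
colour $\de$ by means of
\[
y_{i+1}=T_iy_iT_i,\qquad u_1=T_iu_1T_i'\quad(\de=+),\qquad
u_1=T_i'u_1T_i\quad(\de=-),
\]
where all factors are arrows. These moves bring the arrow to standard position.
\end{proof}

\subsection{The anti-isomorphism}
Duality singles out $a$ from the pair $a,b$. Accordingly we pass to the ring in
which $\xi,\al$ are replaced by variables $\xi_1,\xi_2$ through
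\begin{equation}\label{eq:xi}
\xi=\xi_1\xi_2,\qquad\al=v_2\xi_1+v_1\xi_2.
\end{equation}
We extend scalars in $\cH$ and take $a=u_1\xi_1/\la$. The \emph{dual parameters}
are
\begin{equation}\label{eq:dualpar}
\td u_i=v_i,\quad\td v_i=u_i,\quad\td\xi_i=\eta_i,\quad\td\eta_i=\xi_i
\quad(i=1,2),\qquad\td\ga=\ga,
\end{equation}
with $q,t$ unchanged. This agrees with Section \ref{se:generic}. Indeed,
$\td a^2=A/B$, and the quantities
\[
ab=\frac{u_1v_1}{u_2v_2},\qquad a(c+d)=\frac\ga{\xi_2\eta_2},\qquad
a^2cd=q\,\frac{\xi_1\eta_1}{\xi_2\eta_2}
\]
are invariant under \eqref{eq:dualpar}. By \eqref{eq:Phi0},
\begin{equation}\label{eq:Phi}
\Phi(u_1T_n)=v_1\wt T_n,\qquad
\Phi\colon\ Y_j\mapsto\td x_j',\quad Y_j'\mapsto\td x_j,\quad
x_j'\mapsto\wt Y_j,\quad x_j\mapsto\wt Y_j'.
\end{equation}

\begin{theorem}\label{th:dual}
We have $\Phi(\cH)=\wt\cH$. Hence, for every point $p$ in the variables
\eqref{eq:xi}, $\Phi$ induces an anti-isomorphism $\cH(p)\to\cH(\td p)$.
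\end{theorem}
\begin{proof}
Put $D_j:=\prod_{i>j}(\wt J_i/u_1)$. It commutes with $\wt J_j$, $\wt Y_j$,
$\td x_j$, and with $\wt T_i$ for $0<i<n$, $i\ne j$. For a path $G$ from $[j]$ to
$[k]$ put $\Psi(G):=D_j^{-1}\Phi(G)D_k$. Then $\Psi$ reverses products of
composable paths, and $\Psi=\Phi$ on $\cH$ because $D_n=1$.

For standard paths from $[j]$ to $[j]$ we have $\Psi(T_i)=\wt T_i$. For the standard
paths $g$ from $[j]$ to $[j-1]$, formula \eqref{eq:Phi} gives
$\Phi(g)=u_1\,g^\vee\,\wt J_j^{-1}$, where
\[
\begin{array}{c|cccc}
g&u_1&y_j&J_j'&C_j\\\hline
g^\vee\rule{0pt}{2.8ex}&\wt J_j&\wt C_j'&\td u_2&\td y_j'.
\end{array}
\]
Hence $\Psi(g)=g^\vee$, which is a dual standard path from $[j-1]$ to $[j]$. The
product of $g$ with its partner is $u_1u_2$, $\xi_1\xi_2$, $v_1v_2$,
$\eta_1\eta_2$, respectively, and the same holds for $g^\vee$. So $\Psi$ sends
partners to partners. Lemma \ref{le:std} now gives $\Phi(\cH)\subset\wt\cH$. The
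same argument applies to $\Phi^{-1}$.
\end{proof}

\begin{remark}
If $(v_1,v_2)\ne(0,0)$, then \eqref{eq:xi} can be solved for $\xi_1,\xi_2$ unless
$v_1v_2=\al=0$ and $\xi\ne0$. The continuous $q$-Hermite polynomials are such an
exception.
\end{remark}

\section{Non-symmetric polynomials in the degenerate cases}\label{se:pol}
\subsection{Definition and eigenvalue equations}
Let $E_\mu=e_\mu+\sum_{\nu\prec\mu}c_{\mu\nu}e_\nu$ be the rescaled non-symmetric
Koornwinder polynomial. Its coefficients lie in $\cK$. The eigenvalues of $Y_j,Y_j'$
on it are
\begin{equation}\label{eq:eig}
\big(Y_j(\mu),Y_j'(\mu)\big)=
\begin{cases}
\big(A\tau_j(\mu),\,B/\tau_j(\mu)\big),&\mu_j\ge0,\\
\big(B/\tau_j(\mu),\,A\tau_j(\mu)\big),&\mu_j<0.
\end{cases}
\end{equation}
For $\mu=\mu^+$, let $P_\mu$ be the symmetric Koornwinder polynomial with leading
term $e_\mu$. It is a symmetric polynomial in the $x_j+x_j'$. We call $p$
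\emph{non-resonant} if, at $p$,
\begin{equation}\label{eq:NR}
q^lt^m\ne1\quad(l\ge1,\ 0\le m\le n-1),\qquad
q^lt^mA\ne B\quad(l\ge1,\ 0\le m\le2n-2).
\end{equation}
For $n=1$ these are the conditions on $q$ and $abcd$ assumed in \cite{KM}.

\begin{theorem}\label{th:E}
Let $p$ be non-resonant. Then the coefficients of $E_\mu$ and $P_\mu$ are regular
at $p$. The $E_\mu(p)$ form a basis of $\cP_+(p)$ consisting of joint eigenfunctions
of the $Y_j,Y_j'$, with distinct joint eigenvalues \eqref{eq:eig}. Furthermore,
$P_\mu(p)$ is a combination of the $E_\nu(p)$ with $\nu\in W_0\mu$.
\end{theorem}
\begin{proof}
Suppose that $\mu\ne\nu$ have the same eigenvalues at $p$. By the second condition
in \eqref{eq:NR}, $\mu_j\ge0$ iff $\nu_j\ge0$. This condition also gives
$(A,B)\ne(0,0)$, so $\tau_j(\mu)=\tau_j(\nu)$ for all $j$. Let $M$ be the largest of
the numbers $|\mu_j|,|\nu_j|$, taken over the $j$ with $|\mu_j|\ne|\nu_j|$. We may
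assume that $|\mu_j|=M>|\nu_j|$ for some $j$. Take the first such $j$ in the order
of indices defined by $\mu$. Each index $i$ before it has $|\nu_i|=|\mu_i|\ge M$, so
it also comes before $j$ in the order defined by $\nu$. Thus $k_j(\mu)\ge k_j(\nu)$,
and $\tau_j(\mu)=\tau_j(\nu)$ contradicts the first condition in \eqref{eq:NR}.

Fix $\mu$. Some $\CC$-linear combination of the $Y_j,Y_j'$ has distinct eigenvalues
at $p$ on the finite set $\{\nu\preceq\mu\}$. Its matrix in the basis $e_\nu$ is
triangular, with entries in $\cR$ by Lemma \ref{le:arrow}. So the coefficients of
its eigenvector $E_\mu$ are regular at $p$.

For $\nu\in W_0\mu$, the coefficient of $e_\nu$ in $P_\mu$ is $u_1^{\nneg\nu}$. By
unitriangularity, the coefficients of $P_\mu$ with respect to the $E_\nu$
($\nu\in W_0\mu$) are therefore regular at $p$ as well.
\end{proof}

\subsection{Duality of the non-symmetric polynomials}
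Use the variables \eqref{eq:xi}. Let $\wt X_\mu$ be the point
$\td x_j'=Y_j(\mu)$, $\td x_j=Y_j'(\mu)$. Dually, let $X_\nu$ be the point
$x_j'=\wt Y_j(\nu)$, $x_j=\wt Y_j'(\nu)$, where $\wt A=u_1\xi_1$ and
$\wt B=u_2\xi_2$. Put
\[
\operatorname{ev}_\nu(f):=u_1^{\nneg\nu}f(X_\nu),\qquad
\theta_\mu:=v_1^{-\nneg\mu}E_\mu(X_0).
\]
The functional $\operatorname{ev}_\nu$ is defined on $\cP_+(p)$ for every $p$.
Indeed, if $\nu_j\ge0$ then $y_j'=\xi_1\tau_j(\nu)$ at $X_\nu$, and for $\nu_j<0$ we
use $u_1L_+\subset\cR[x,x']$.

We call $\mu\to s_i\mu$ a \emph{step} if $0<i<n$ and $\mu_i<\mu_{i+1}$, or $i=n$ and
$\mu_n<0$, or $i=0$ and $\mu_1\ge0$. Then $\mu\prec s_i\mu$. Every nonzero element of
$\ZZ^n$ is the end of a step, so it can be reached from $0$ by steps. For a step put
\[
r:=\frac{Y_{i+1}(\mu)}{Y_i(\mu)}\quad(0<i<n),\qquad
\tau:=\tau_n(\mu)\quad(i=n),\qquad
\tau:=\tau_1(\mu),\ \ k:=k_1(\mu)\quad(i=0).
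\]
Either $r=q^lt^m$ or $r=q^lt^mA/B$, with $l,m$ in the corresponding range of
\eqref{eq:NR}. So $(1-r)^{-1}$ and $r(1-r)^{-1}$ are regular at non-resonant points.

\begin{theorem}\label{th:Edual}
We have $\theta_0=1$ and, for each step,
\begin{equation}\label{eq:theta}
\frac{\theta_{s_i\mu}}{\theta_\mu}=
\begin{cases}
t^{-1}(1-tr)/(1-r),&0<i<n,\\
-(B-A\tau)(u_2v_2-u_1v_1\tau)/(B-A\tau^2),&i=n,\\
-t^k(\xi_2\eta_2-\ga\tau+q\xi_1\eta_1\tau^2)/(B-qA\tau^2),&i=0.
\end{cases}
\end{equation}
If $p$ and $\td p$ are non-resonant, then at $p$ we have the duality
\begin{equation}\label{eq:Edual}
\td\theta_\nu\,\operatorname{ev}_\nu(E_\mu)
=\theta_\mu\,\wt{\operatorname{ev}}_\mu(\wt E_\nu)\qquad(\mu,\nu\in\ZZ^n).
\end{equation}
\end{theorem}
\begin{proof}
We first work with generic parameters, following the method of \cite{Ch,St}. By
\eqref{eq:Sahi}, the formula
$[G_1\cdot1,\Phi(G_2)\cdot1]:=(G_2G_1\cdot1)(X_0)$ defines a pairing between the
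Laurent polynomials and the dual Laurent polynomials. It satisfies
\[
[Gf,g]=[f,\Phi(G)g],\qquad[E_\mu,g]=E_\mu(X_0)\,g(\wt X_\mu),\qquad
[f,\wt E_\nu]=\wt E_\nu(\wt X_0)\,f(X_\nu).
\]
The last two formulas give \eqref{eq:Edual} for generic parameters. Once
\eqref{eq:theta} is proved, all four factors in \eqref{eq:Edual} are regular at $p$,
and we can specialize.

The pairing is nondegenerate by irreducibility. Hence $E_\mu(X_0)\ne0$. To a step
$\mu\to s_i\mu$ attach the element $S\in\cH$ given by
\[
S:=T_i\quad(0<i<n),\qquad S:=u_1T_n\quad(i=n),\qquad S:=y_1'J_1'\quad(i=0).
\]
By \eqref{eq:Phi}, $\Phi(S)$ equals $\wt T_i$, $v_1\wt T_n$, $v_2\wt T_0$,
respectively. Let $\be$ and $\be'$ be the values at $\wt X_\mu$ and
$\wt X_{s_i\mu}$ of the coefficient of $s_i$ in $\Phi(S)$. The reflection $s_i$
exchanges these two points \cite[Lemma 4.6]{St}. So the pairing shows that
\begin{equation}\label{eq:S}
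\begin{gathered}
SE_\mu=\ell E_{s_i\mu}+\text{const}\cdot E_\mu,\qquad
SE_{s_i\mu}=\ell'E_\mu+\text{const}\cdot E_{s_i\mu},\\
\ell=\be\,E_\mu(X_0)/E_{s_i\mu}(X_0),\qquad\ell\ell'=\be\be'.
\end{gathered}
\end{equation}
We claim that the values are as follows.
\begin{equation}\label{eq:table}
\renewcommand\arraystretch{2.1}
\begin{array}{c|ccc}
&\be&\be'&\ell\\\hline
0<i<n&t^{-1/2}\dfrac{1-tr}{1-r}&t^{1/2}\dfrac{1-r/t}{1-r}&t^{1/2}\\
i=n&\dfrac{(B-A\tau)(u_2v_2-u_1v_1\tau)}{B-A\tau^2}&
-v_1v_2\dfrac{(1-\tau)(u_1\eta_2-u_2\eta_1\tau)}{B-A\tau^2}&-v_1\\
i=0&v_1v_2\dfrac{\xi_2\eta_2-\ga\tau+q\xi_1\eta_1\tau^2}{B-qA\tau^2}&
-\dfrac{v_2\xi_1B-v_1v_2\ga\tau+qv_1\xi_2A\tau^2}{B-qA\tau^2}&-v_2t^{-k}
\end{array}
\end{equation}
The columns $\be,\be'$ are obtained by substituting \eqref{eq:eig} in the dual
operators.

The number $\ell$ is the coefficient of $e_{s_i\mu}$ in $SE_\mu$. For $i>0$,
$Se_\nu$ only involves $e_{\nu'}$ with $\nu'$ on the segment from $\nu$ to $s_i\nu$,
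and interior points have $\nu'^+<\nu^+$. So only the term $e_\mu$ of $E_\mu$
contributes. This gives $t^{1/2}$ by \eqref{eq:seg} and $-v_1$ by \eqref{eq:T}.

For $i=0$ we have $J_1'=v_1v_2T_0Y_1^{-1}$, so
$SE_\mu=v_2(\eta_1\tau)^{-1}y_1'T_0E_\mu$. Put $m:=\mu_1$. Only terms $e_\nu$ with
$\nu=(l,\mu_2,\ldots,\mu_n)$ can contribute, and $\nu\preceq\mu$ forces $|l|\le m$.
By \eqref{eq:T}, $T_0y_1^l$ only involves exponents between $-|l|$ and $|l|$, and for
$l<0$ the exponent $l$ cancels. So again only $\nu=\mu$ contributes. The coefficient
of $x_1'^{\,m}$ in $T_0x_1^m$ is $-\eta_1q^m$, whence $\ell=-v_2t^{-k}$.

Finally, $\nneg\mu$ changes by $0$, $-1$, $+1$ in the three kinds of step. So
\eqref{eq:S} and \eqref{eq:table} give \eqref{eq:theta}.
\end{proof}

\subsection{Orthogonality}
Define a $\cK$-linear functional $\varphi$ by $\varphi(E_\mu)=\de_{\mu,0}$. Put
$E_\mu^*:=\iota(E_\mu)$. Since \eqref{eq:NR} is mirror symmetric, at a non-resonant
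point the $E_\mu^*(p)$ form a basis of $\cP_-(p)$. Also put
$\Omega:=J_1'\cdots J_n'$. This is a path from $+$ to $-$, and
$\Omega\cdot1=(-v_2)^nt^{-n(n-1)/2}$.

\begin{theorem}\label{th:orth}
Let $p$ be non-resonant.

\textup{(i)} The form $(g,f)\mapsto\varphi(gf)$ on $\cP_-\times\cP_+$ is regular at
$p$, and $\varphi(E_\mu^*E_\nu)=N_\mu\de_{\mu,\nu}$. Here $N_0=1$ and, for each step,
\begin{equation}\label{eq:N}
\frac{N_{s_i\mu}}{N_\mu}=
\begin{cases}
\dfrac{(1-tr)(1-r/t)}{(1-r)^2},&0<i<n,\\[3mm]
\dfrac{(1-\tau)(B-A\tau)(u_2v_2-u_1v_1\tau)(u_1\eta_2-u_2\eta_1\tau)}
{(B-A\tau^2)^2},&i=n,\\[3mm]
\xi-\dfrac{\tau(\eta_2\al-v_1\ga\tau)(v_2\ga-q\eta_1\al\tau)}{(B-qA\tau^2)^2},&i=0.
\end{cases}
\end{equation}

\textup{(ii)} If $v_1v_2\ne0$ at $p$, then
$\lan f,g\ran:=\varphi\big((\Omega f)\,g\big)/(\Omega\cdot1)$ is a symmetric form on
$\cP_+(p)$, and $\lan E_\mu,E_\nu\ran=h_\mu\de_{\mu,\nu}$. Here $h_0=1$, and
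$h_{s_i\mu}/h_\mu$ equals \eqref{eq:N} multiplied by $t^{-1}$, $-v_2/v_1$,
$-t^{2k}v_1/v_2$, respectively.
\end{theorem}
\begin{proof}
(i) Work over $\cK$. The operator $\sum_j(Y_j+Y_j')$ commutes with all $T_i$, and its
eigenvalue on $E_0=1$ is simple. Hence $\varphi\circ T_i=\chi_i\varphi$, where
$\chi_i=T_i\cdot1$. Since $T_i-\chi_i$ is a function times $s_i-1$, we have
\[
(T_if)\,g-f\,(T_ig)=(T_i-\chi_i)(f\cdot s_ig).
\]
So the $T_i$ are self-adjoint for the form $\varphi(fg)$, and the adjoint
$G^\dagger$ of a path $G$ is the reversed product. In particular
$(Y_j')^\dagger=\iota Y_j\iota$. This operator has eigenvalue
$\iota(Y_j(\mu))=Y_j'(\mu)$ on $E_\mu^*$, which proves biorthogonality.

Let $S$ be as in \eqref{eq:S}. We claim that
$S^\dagger=\pm\,\iota S\iota+\text{const}$, with the plus sign for $0<i<n$ and the
minus sign for $i=0,n$. For $i>0$ this is clear from the explicit formulas. For
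$i=0$, the quadratic relation for $\Phi(S)=v_2\wt T_0$ gives
$S^2+\al S+v_1v_2\xi=0$. The conjugate $S^\dagger=J_1'y_1'$ satisfies the same
equation, and $S^\dagger\cdot\iota S\iota=J_1'y_1'y_1J_1=v_1v_2\xi$. Hence
$S^\dagger=-\iota S\iota-\al$.

Now evaluate $\varphi(E_\mu^*\cdot SE_{s_i\mu})$ in two ways, using \eqref{eq:S} and
its mirror image. We get $\ell'N_\mu=\pm\iota(\ell)N_{s_i\mu}$, that is,
\[
N_{s_i\mu}/N_\mu=\pm\be\be'/\big(\ell\,\iota(\ell)\big).
\]
By \eqref{eq:table} this is \eqref{eq:N}. For $i=0$ one uses that, under
\eqref{eq:xi},
\begin{multline*}
(\xi_2\eta_2-\ga\tau+q\xi_1\eta_1\tau^2)(v_2\xi_1B-v_1v_2\ga\tau+qv_1\xi_2A\tau^2)\\
=\xi(B-qA\tau^2)^2-\tau(\eta_2\al-v_1\ga\tau)(v_2\ga-q\eta_1\al\tau).
\end{multline*}
The $N_\mu$ are regular at $p$, so by Theorem \ref{th:E} the form is regular at $p$.

(ii) We have $\Omega^\dagger=\Omega$, so the form is symmetric. The operator $\Omega$
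commutes with $T_1,\ldots,T_n$, and $J_2'\cdots J_n'$ commutes with $T_0$, $y_1'$ and
$J_1$. Hence $\Omega G=G^\dagger\Omega$ for $G=Y_j'$ and for $G=S$. The first case
gives $\Omega E_\mu=\kappa_\mu E_\mu^*$ for certain scalars $\kappa_\mu$. The second
gives $\ell\kappa_{s_i\mu}=\pm\iota(\ell)\kappa_\mu$. Finally,
$h_\mu=N_\mu\kappa_\mu/\kappa_0$.
\end{proof}

\begin{corollary}
For non-resonant $p$, the basic representation $\cP_+(p)$ is irreducible iff
$N_\mu(p)\ne0$ for all $\mu$.
\end{corollary}
\begin{proof}
Reversal is a bijection from the paths $+\to+$ onto the paths $-\to-$. So the radical
of the form in $\cP_+(p)$ is a submodule. It does not contain $1$, and it is spanned
by the $E_\mu$ with $N_\mu(p)=0$. This proves one direction.

Conversely, $v_2\ne0$ or $\eta_1\ne0$ at $p$. So for each $\ep$ there is a path from
$+$ to $\ep$, made of shuffles and of $T_n'$ or $T_0$, which sends $1$ to a nonzero
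constant. Each $e_\mu$ lies in some $\cM(\ep,+)$, so $1$ generates $\cP_+(p)$. In the
same way $1$ generates $\cP_-(p)$. If the radical is zero and $f\ne0$, there is
therefore a $G\in\cH$ with $\varphi(Gf)=\varphi\big((G^\dagger\cdot1)f\big)\ne0$. As
the joint spectrum is simple, the submodule generated by $f$ contains $E_0=1$.
\end{proof}

\section{Limits in the $q$-Askey scheme}\label{se:scheme}
\subsection{All limits occur}
For $n=1$, the operator $Y_1+Y_1'-A-B$ acts on symmetric polynomials as $B$ times the
AW operator (see \cite[\S5.3]{KM}). In the variable $x=\la z$ it reads
\begin{equation}\label{eq:AW}
\frac{F_+(x)\,\big(f(qx)-f(x)\big)}{(x^2-\om)(qx^2-\om)}
+\frac{F_-(x)\,\big(f(x/q)-f(x)\big)}{(x^2-\om)(x^2-q\om)}\,.
\end{equation}
With $e$ running over $a,b,c,d$, formula \eqref{eq:dict} gives
\begin{align*}
F_+(x)&=B\textstyle\prod_e(\la-ex)
=(v_1x^2-u_2\al x+u_2^2v_2\xi)(q\eta_1x^2-u_1\ga x+u_1^2\eta_2\xi),\\
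F_-(x)&=B\textstyle\prod_e(x-\la e)
=(v_2x^2-u_1\al x+u_1^2v_1\xi)(\eta_2x^2-u_2\ga x+qu_2^2\eta_1\xi).
\end{align*}

Now fix $q,t$ and let $a,b,c,d,\la$ depend on a small parameter $s$. The hypothesis of
the next theorem says that a multiple of \eqref{eq:AW} has a limit as $s\to0$ whose
eigenvalues are not all zero. It is symmetric in $a,b,c,d$, although \eqref{eq:dict}
is not.

\begin{theorem}\label{th:all}
Put $O:=\CC[[s]]$. Let $a,b,c,d,\la,\kappa\in\CC((s))$ be nonzero, with $\la\in O$.
Suppose that $\kappa\prod_e(\la-ex)$ and $\kappa\prod_e(x-\la e)$ lie in $O[x]$, and
that at least one of them has degree $4$ at $s=0$. Then \eqref{eq:dict} has a solution
$p(s)$ with all coordinates in $O$ and with $(A,B)\ne(0,0)$ at $s=0$.
\end{theorem}
\begin{proof}
One of $\kappa$ and $\kappa abcd$ is a unit. Inverting $a,b,c,d$ and replacing
$\kappa$ by $\kappa abcd$ exchanges the two polynomials. So by mirror symmetry we may
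assume that $\kappa$ is a unit. By Gauss's lemma, $\la e\in O$ for each $e$, and $O$
contains every product of four factors with one taken from each of
$\{\la,a\},\ldots,\{\la,d\}$. In particular $abcd\in O$. Take $v_2=\eta_2=1$ and
\[
(u_1,u_2)=\begin{cases}(1,1),&ab,cd\in O,\\(1,1/(ab)),&ab\notin O,\\
(1/(cd),1),&cd\notin O.\end{cases}
\]
Then \eqref{eq:dict} forces
\[
v_1=\frac{u_2ab}{u_1},\quad\eta_1=\frac{u_1cd}{qu_2},\quad
\al=\frac{\la(a+b)}{u_1},\quad\ga=\frac{\la(c+d)}{u_2},\quad
\xi=\frac{\la^2}{u_1u_2}.
\]
In each of the three cases these lie in $O$.
\end{proof}

So along each such curve, and in every rank, the DAHA degenerates flatly to
$\cH(p(0))$. Condition \eqref{eq:NR} for $p(0)$ involves only $q$, $t$ and the limit
of $abcd$ in $\CC\cup\{\infty\}$. When it holds, the polynomials and the bilinear form
of Section \ref{se:pol} converge as well.

\subsection{The families}
Table \ref{tab} lists some points $p$. Each row is checked by comparing \eqref{eq:AW}
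with the $q$-difference equation in \cite[Ch.~14]{KLS}; the third row uses the
normalization of \cite[\S4.1]{KM}.

\begin{table}[ht]
\centering
\begin{tabular}{l|cccccc}
family&$(u_1,u_2)$&$(v_1,v_2)$&$(\eta_1,\eta_2)$&$\al$&$\ga$&$\xi$\\\hline
Askey-Wilson&$(1,1)$&$(ab,1)$&$(cd/q,1)$&$a+b$&$c+d$&$1$\\
big $q$-Jacobi&$(1,1)$&$(qa,1)$&$(b,1)$&$qa$&$qc$&$0$\\
little $q$-Jacobi&$(0,1)$&$(q,1)$&$(ab,1)$&$q$&$qa$&$0$\\
$q$-Meixner&$(1,1)$&$(1,0)$&$(1,-c)$&$1$&$-qbc$&$0$\\
Al-Salam-Carlitz I&$(1,1)$&$(0,1)$&$(0,1)$&$1$&$a$&$0$\\
Al-Salam-Carlitz II&$(1,1)$&$(1,0)$&$(1,0)$&$1$&$qa$&$0$\\
$q$-Bessel&$(1,0)$&$(1,1)$&$(-a,1)$&$1$&$0$&$0$\\
Stieltjes-Wigert&$(1,0)$&$(1,0)$&$(1,1)$&$-1$&$0$&$0$
\end{tabular}
\caption{In each row $a,b,c,d$ are the customary parameters of the family.}
\label{tab}
\end{table}

The families of the scheme which live on a $q$-quadratic lattice are given by the
first row, in which parameters may vanish. For the other families the operator is a
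multiple of
\[
x^{-2}\Big(q^{-1}p_+(x)\big(f(qx)-f(x)\big)+p_-(x)\big(f(x/q)-f(x)\big)\Big),
\]
where $p_+(0)=p_-(0)$ and the larger of the two degrees is $2$. All such operators
occur. Indeed, $(u_1,u_2)=(1,0)$ and $v_1=\eta_2=1$ give
$p_+=q\eta_1x^2-\ga x+\xi$ and $p_-=v_2x^2-\al x+\xi$.

\paragraph{Continuous dual $q$-Hahn and big $q$-Jacobi}
For $n=1$, Remark \ref{re:rel} shows that the first row with $d=0$ and the second row
give the algebras of \cite[\S7.1]{KM}. In the first row with $d=0$ take
$(\xi_1,\xi_2)=(a,a^{-1})$. At the dual point, \eqref{eq:AW} is $a^{-1}$ times the big
$q$-Jacobi operator with parameters $(ab/q,a/b,ac/q)$. Thus the dualities of
\cite[\S\S7.1, 7.4]{KM} are the instances $n=1$, $d=0$ of Theorems \ref{th:dual} and
\ref{th:Edual}.

\paragraph{Vector-valued or scalar-valued}
As a module over $\CC[x,x']/(xx'-\om)$, the space $L_+(p)$ is generated by $1$ and
$y'$, with $x'\cdot1=u_1y'$ and $x\cdot y'=u_2\xi\cdot1$. If $u_1\ne0$ or
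$u_2\xi\ne0$, it is free of rank one. Then the $E_\mu(p)$ are scalar polynomial
functions on a product of $n$ hyperbolas ($\om\ne0$) or of $n$ coordinate crosses
($\om=0$). Otherwise $L_+(p)=\CC[x]\oplus\CC[x']y'$ has two independent components.
We saw that each family has a realization with $u_1=1$. So vector-valued polynomials
can always be avoided, provided one admits the cross as a domain.

\paragraph{Permuted parameters}
At the end of \cite[\S7.3]{KM} it is asked whether the big $q$-Jacobi algebra with
parameters $(c,ab/c,a)$ has a good limit as $c\to0$. It has. For $c\ne0$ this algebra
is, after rescaling $T_0$ and $T_n$, the algebra $\cH(p)$ for the third row of
Table \ref{tab} with $u_1=c$ instead of $u_1=0$. So the third row is a flat limit.
Take $(\xi_1,\xi_2)=(0,1)$ there, and let $ab\ne0$. By Theorem \ref{th:dual} the limit
is anti-isomorphic to an algebra of Al-Salam-Chihara type, namely one in which one AW
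parameter from each of the two pairs vanishes.

\paragraph{Positivity}
The orthogonality of \cite[\S6.2]{KM} survives, with a positive inner product, in every
rank.

\begin{corollary}
Let $0<q<1$ and $0<t^{1/2}<1$. The form $\lan\,,\ran$ is positive definite on the real
span of the $e_\mu$ in the following cases of Table \ref{tab}:
\begin{itemize}
\item the first row, with $a,b,c,d\in(-1,1)$ and $ab<0$, where $c,d$ may vanish;
\item the second row, with $a<0$, $0\le b<q^{-1}$ and $0<c<q^{-1}$;
\item the third row, with $0<a,b<q^{-1}$.
\end{itemize}
\end{corollary}
\begin{proof}
In all cases $B=1$ and $qA<1$, so $p$ is non-resonant. We apply Theorem
\ref{th:orth}(ii). For $0<i<n$ we have $r\le qt$ or
$r=A\tau_i(\mu)\tau_{i+1}(\mu)$ with $\tau_i(\mu)\tau_{i+1}(\mu)\le qt$. So $r<t$, and
$h_{s_i\mu}/h_\mu>0$. Furthermore $0<\tau\le q$ for $i=n$, and $0<\tau\le1$ for $i=0$.
Up to positive factors, the ratios for $i=n$ and $i=0$ in the three cases are
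\[
\begin{array}{ll}
-ab\,(1-ab\tau)(1-cd\tau/q),\qquad&-ab\,(1-ac\tau)(1-ad\tau)(1-bc\tau)(1-bd\tau);\\
-a\,(1-qa\tau)(1-b\tau),&(1-qc\tau)(c-qab\tau);\\
ab,&a\,(1-qa\tau)(1-qb\tau).
\end{array}
\]
All of these are positive.
\end{proof}

\begin{remark}
In the first two cases the Hecke symmetrizer $\pi$ of \cite[Corollary 6.6]{Sa} is
regular at $p$, and $\varphi=\varphi\circ\pi$. On symmetric polynomials $\varphi$
annihilates the $P_\mu$ with $\mu\ne0$. So there it is the normalized orthogonality
functional $I$ of the symmetric family, for which integrals are given in
\cite{K92,St97}.

For example, take $n=1$ in the second row and put $w=x+x'$. Write
$f=f_1(w)+Q_1f_2(w)$ with $Q_1=qax-qa+x'$. For $f=E_\mu$, the pair $(f_1,f_2)$ is a
multiple of the vector-valued big $q$-Jacobi polynomial of \cite[\S7.3]{KM}. We have
$T_1'\cdot1=-1$ and $T_1'Q_1=-qaQ_1$, so $\varphi$ vanishes on $Q_1\CC[w]$. Since
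$Q_1\,s_1(Q_1)=qa(w-1)(w-qa)$, we obtain
\[
\lan f,g\ran=I\big(f_1g_1+q^2a^2(1-w)(w-qa)f_2g_2\big).
\]
\end{remark}

\section{Related work and further perspective}\label{se:last}
The construction has points of contact with several other lines of work.
\begin{itemize}
\item The idea of describing the scheme by one parameter space, on which duality acts
by an exchange of coordinates, is due to Verde-Star \cite{VS} and Koornwinder
\cite{K22}. They treat symmetric polynomials in one variable.
\item For generic parameters, \eqref{eq:theta} and \eqref{eq:N} are recursive forms of
Stokman's evaluation and norm formulas \cite{St}. What is added here is a normalization
in which they remain valid at all non-resonant points.
\item Orr and Shimozono \cite{OS} study specializations of non-symmetric
Macdonald-Koornwinder polynomials in which $t$ or $q$ tends to $0$ or $\infty$. Here
$q$ and $t$ stay finite and nonzero.
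\item Vrabec \cite{V} realizes an operator of big $q$-Jacobi type inside the DAHA of
type $GL_n$. His analogues of the Cherednik operators do not commute in general,
whereas our $Y_j$ commute and act on a larger space of polynomials.
\end{itemize}

Two parts of the programme in \cite[\S8]{KM} are not treated here. One is the limit
$q\to1$ to the Askey scheme, where the Wilson level is known in every rank \cite{Gr}.
The other is the extension to non-polynomial eigenfunctions; see \cite{KM2} for the AW
level. We have also not determined at which points $p$ the basic representation is
faithful, nor found an integral for $\varphi$ at every point.

\end{document}
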